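\documentclass[reqno,10pt]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Stabilizability and nonlinear filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Handel proved that the filter of an observable hidden Markov model with
compact signal state space forgets its initial measure, provided that the true
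initial measure is absolutely continuous with respect to the one used by the
filter. We determine what can take the place of this proviso. For arbitrary
initial measures, the number of unit time intervals in which two filters
disagree is at most a constant multiple of the log-likelihood ratio of the
observations, up to an error with an exponential tail. For white noise type
observations we introduce a nonlinear notion of stabilizability, and prove that
it is necessary and sufficient for the filters of an observable model to merge
in time average at every noise level. The same holds for detectable models.
Time averages cannot be avoided: there is an observable model on the circle
whose signal converges to one fixed point from every initial state, and whose
filter fails to forget its initial measure even in probability.
\end{abstract}

\maketitle

\section{Introduction}

The theory of filter stability takes its bearings from the linear model
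\begin{equation}
\label{eq:linear}
	dX_t = AX_t\,dt+\Sigma\,dW_t,\qquad dY_t = CX_t\,dt+dB_t,
\end{equation}
and from the associated control system $\dot x=Ax+\Sigma u$, $y=Cx$. This
system is \textit{detectable} if two trajectories with the same input and
output must approach each other. It is \textit{stabilizable} if a trajectory
started anywhere can be made to approach any other by adding a square
integrable control. Under these two conditions the Kalman filter forgets its
initial condition \cite{Won68,OP96}. The first allows the data to correct an
error which the filter regards as possible. The second ensures that the filter
cannot rule out the truth for good. Our aim is to find the nonlinear
counterpart of the second condition.

The first half of the nonlinear picture is due to van Handel \cite{vH09a}. Let
$\PP^\mu$ be the law of a hidden Markov model whose signal has a compact state
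space and initial measure $\mu$, and let $\pi_t^\mu$ be its filter. The model
is \textit{observable} if the law of the observations determines $\mu$. The main
theorem of \cite{vH09a} states that in this case, for every continuous $f$,
\begin{equation}
\label{eq:stab}
	|\pi_t^\mu(f)-\pi_t^\nu(f)|\xrightarrow{t\to\infty}0
	\qquad\PP^\mu\mbox{-a.s.},
\end{equation}
provided that $\mu\ll\nu$. In \cite{vH09b} the proviso is relaxed to absolute
continuity of the laws of the entire observation process. Both assumptions can
fail in ordinary situations, for instance when the true initial state is a
point, the filter is started from a density, and the signal noise is
degenerate. For general signals, \cite{vH09a} treats singular initial measures
only when the transition probabilities are mutually equivalent, so that the
singularity disappears at once. Whether stabilizability has a nonlinear
counterpart is left open there \cite[remark 7.13]{vH09a}.

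Our first result (theorem \ref{thm:count}) assumes nothing about $\mu,\nu$ and
covers all the observation models of \cite{vH09a}. Let $N_n$ be the number of
unit intervals before time $n$ in which $|\pi_t^\mu(f)-\pi_t^\nu(f)|$ exceeds
$\eps$, and let $L_n$ be the likelihood ratio of the observations. For an
observable model,
$$
	N_n\le C(\log^+L_n+R)\quad\mbox{for all }n,\qquad
	\PP^\mu(R>r)\le Ce^{-r},
$$
where $C$ does not depend on $\mu,\nu$. When $\mu\ll\nu$ the sequence $L_n$ is
a.s.\ bounded, and we recover \eqref{eq:stab} in quantitative form.

Our main result (theorem \ref{thm:main}) concerns white noise type
observations. Informally, we write $\mu\prec\nu$ if a signal started from $\nu$
can be steered so that its output tracks that of a signal started from $\mu$,
with both the tracking error and the control cost arbitrarily small per unit
time. This relation does not involve the observation noise, is implied by
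$\mu\ll\nu$, and reduces to classical stabilizability for observable linear
models. For an observable model we prove that $\mu\prec\nu$ \textit{if and only
if}
\begin{equation}
\label{eq:avg}
	\frac1T\int_0^T|\pi_t^\mu(f)-\pi_t^\nu(f)|\,dt
	\xrightarrow{T\to\infty}0\qquad\PP^\mu\mbox{-a.s.}
\end{equation}
for every continuous $f$ and every noise level. The equivalence persists for
detectable models (theorem \ref{thm:det}). For nonexpansive signals it yields
a criterion in terms of supports alone (theorem \ref{thm:nonexp}).

One would naturally like to have \eqref{eq:stab} in place of \eqref{eq:avg}.
This is false, even for a signal that converges to a fixed point without any
control (theorem \ref{thm:counter}). Indeed, \eqref{eq:stab} holds when the
total tracking error is finite, and can fail when it diverges at any prescribed
rate, however slow.

Several earlier ideas are used below. The stability of predictions of the
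observations goes back to Blackwell and Dubins \cite{BD62}. It was brought into
filtering by Chigansky and Liptser \cite{CL06}, and the passage from
predictions to all observable functions is van Handel's. Lehrer and Smorodinsky
\cite{LS96} showed that a subexponential likelihood ratio makes predictions of
a discrete sequence merge outside a set of times of density zero; see also
\cite{RH08,Vov07}. Theorem \ref{thm:count} is a quantitative filtering version
of their principle. Related entropy arguments appear in \cite{COC99,RvH15}, and
the comparison of prior masses with exponentially consistent tests is familiar
from Schwartz's work on Bayesian consistency \cite{Sch65}. Other general
results for singular initial measures assume ergodicity in total variation
\cite{vH09c}, or local ergodicity, which is verified by couplings with square
summable error \cite{TvH14}. Further notions of observability are studied in
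\cite{MY18}. The stabilizability of \cite{KM22} is a property of a dual
backward equation. It corresponds to detectability of the model and is
different from ours.

Section \ref{sec:model} fixes the setting, and section \ref{sec:count} proves
the bound on $N_n$. Stabilizability is characterized in section \ref{sec:stab},
and is combined with detectability in section \ref{sec:strong}. Section
\ref{sec:counter} contains the counterexample. Section \ref{sec:noncompact}
discusses non-compact state spaces and the linear model.

\begin{rem}
The necessity of $\mu\prec\nu$ is proved from \eqref{eq:avg} at arbitrarily
small noise levels. At one fixed noise level, the exact condition that we
obtain in general is $\log L_n=o(n)$ (corollary \ref{cor:count}). Our
detectability condition is not claimed to be necessary.
\end{rem}

\section{The signal-observation model}
\label{sec:model}

\subsection{The general model}

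We work in the setting of \cite[section 2]{vH09a}. The signal state space
$(\SSS,d)$ is a compact metric space. The pair $(X_t,Y_t)$ is a Feller-Markov
process in $\SSS\times\mathbb{R}^p$ with c\`adl\`ag paths, the law of
$(X_t,Y_t-Y_0)_{t\ge0}$ does not depend on $Y_0$, and $X_t$ is Feller-Markov
with semigroup $P_t$. The law of the pair with $X_0\sim\mu$, $Y_0=0$ is
$\PP^\mu$. Its marginal on the Skorokhod space $\Omega^X$ of signal paths is
$\QQ^\mu$. We abbreviate $\delta_x$ to $x$ in superscripts. The shift is
$\theta_t$, and $\FF_t^X=\sigma\{X_s:s\le t\}$. The symbol $\|\cdot\|$ denotes
the uniform norm of a function or the total variation norm of a measure.

Write $\mu\backsim\nu$ if $Y$ has the same law under $\PP^\mu$ and $\PP^\nu$.
The space of \textit{observable functions} is
$$
	\OO=\{f\in\mathcal{C}(\SSS):\mu(f)=\nu(f)\mbox{ whenever }
	\mu\backsim\nu\}.
$$
Thus the model is observable exactly when $\OO=\mathcal{C}(\SSS)$. We need the
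following facts from \cite[proposition 3.6]{vH09a} and its proof.

\begin{prop}
\label{prop:dense}
Every $f\in\OO$ is a uniform limit of functions $g\in\OO$ of the form
$g(x)=\EE^x(\xi)$, where $\xi$ is a bounded continuous function of finitely
many increments $Y_s-Y_0$. Moreover, $\mu\backsim\nu$ if and only if $\mu$ and
$\nu$ agree on $\OO$.
\end{prop}

To compare the filters for arbitrary $\mu,\nu$, put $\lambda=(\mu+\nu)/2$. Let
$\FF_t^Y$ be the usual augmentation of the observation filtration under
$\PP^\lambda$. For $\rho\in\{\mu,\nu\}$ and $f\in\mathcal{C}(\SSS)$, let
$m_t^\rho(f)$ be the optional projection of $\frac{d\rho}{d\lambda}(X_0)f(X_t)$
under $\PP^\lambda$, which is c\`adl\`ag \cite[theorem VI.47]{DM}. Define
$$
	\pi_t^\rho(f)=\frac{m_t^\rho(f)}{m_t^\rho(1)},\qquad
	L_t=\frac{m_t^\mu(1)}{m_t^\nu(1)}\in[0,\infty],
$$
with the convention $0/0=0$. A nonnegative martingale stays at zero once it or
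its left limit vanishes, so $\pi_t^\rho(f)$ is right-continuous. By the Bayes
formula, $\pi_\tau^\rho(f)=\EE^\rho(f(X_\tau)|\FF_\tau^Y)$ on $\{\tau<\infty\}$
for every stopping time $\tau$. Furthermore,
\begin{equation}
\label{eq:lr}
	\PP^\mu(E\cap\{L_t\le a\})\le a\,\PP^\nu(E)
	\qquad\mbox{for all }E\in\FF_t^Y,\ 0\le a<\infty.
\end{equation}

\subsection{White noise type observations}

From section \ref{sec:stab} onwards we take
\begin{equation}
\label{eq:white}
	Y_t=\int_0^th(X_s)\,ds+\kappa B_t,
\end{equation}
where $h:\SSS\to\mathbb{R}^p$ is continuous, $\kappa>0$, and $B$ is a Wiener
process independent of $X$. In this case $\OO$ does not depend on $\kappa$ and
contains the components of $h$, and the model is observable if $h$ is
one-to-one \cite[section 5]{vH09a}.

We recall some standard formulas \cite[chapter 7]{LS01}. Let $\WW$ be the law
of $\kappa B$, and let $\WW_\xx$ be the law of $Y$ given $X=\xx$. On $[0,t]$
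the density of $\WW_\xx$ with respect to $\WW$ is
$$
	Z_t(\xx,Y)=\exp\bigg(\frac1{\kappa^2}\int_0^th(\xx_s)\cdot dY_s
	-\frac1{2\kappa^2}\int_0^t|h(\xx_s)|^2\,ds\bigg).
$$
With $\sigma_t^\mu(f)=\int f(\xx_t)Z_t(\xx,Y)\,\QQ^\mu(d\xx)$, we have
$\pi_t^\mu=\sigma_t^\mu/\sigma_t^\mu(1)$ and
$L_t=\sigma_t^\mu(1)/\sigma_t^\nu(1)$. These versions are defined under every
$\PP^\gamma$. As $Z_t>0$, the measures $\sigma_t^\mu$ and $\mu P_t$ are a.s.\
equivalent. If $D_s=\pi_s^\mu(h)-\pi_s^\nu(h)$ and $\bar B$ is the innovations
Wiener process under $\PP^\mu$, then
\begin{equation}
\label{eq:logL}
	\log L_t=\frac1\kappa\int_0^tD_s\cdot d\bar B_s+
	\frac1{2\kappa^2}\int_0^t|D_s|^2\,ds.
\end{equation}
We measure the distance between two signal paths by
$$
	d_n(\xx,\xx')=\bigg(\frac1n\int_0^n|h(\xx_s)-h(\xx'_s)|^2\,ds\bigg)^{1/2}.
$$
For any event $\Gamma$ determined by the observations in $[0,n]$, the
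Cameron-Martin formula and the Cauchy-Schwarz inequality give
\begin{equation}
\label{eq:cm}
	\WW_\xx(\Gamma)^2\le e^{n\,d_n(\xx,\xx')^2/\kappa^2}\,\WW_{\xx'}(\Gamma).
\end{equation}

\section{Filter stability and the likelihood ratio}
\label{sec:count}

In this section the observation model is arbitrary. Given $f$ and $\eps>0$, let
$N_n$ be the number of integers $0\le j<n$ such that
$|\pi_t^\mu(f)-\pi_t^\nu(f)|>\eps$ for some $t\in[j,j+1[$. The idea is that
each disagreement provides a test of $\mu$ against $\nu$. Many disagreements
therefore force a large likelihood ratio.

\begin{thm}
\label{thm:count}
For every $f\in\OO$ and $\eps>0$ there is a constant $C$ with the following
property. For any $\mu,\nu$ there is a random variable $R\ge0$ such that
$\PP^\mu(R>r)\le Ce^{-r}$ for all $r\ge0$, and
$$
	N_n\le C(\log^+L_n+R)\quad\mbox{for all }n\ge1
	\qquad\PP^\mu\mbox{-a.s.}
$$
\end{thm}

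\begin{proof}
By proposition \ref{prop:dense}, choose $g(x)=\EE^x(\xi)$ with
$\|f-g\|\le\eps/4$. Choose integers $K,\ell\ge1$ such that $|\xi|\le K$ and
$\xi$ depends only on the increments of $Y$ in $[0,\ell]$. Write
$\Delta_t=\pi_t^\mu(f)-\pi_t^\nu(f)$, and define the stopping times
$$
	\tau_1=\inf\{t\ge0:|\Delta_t|>\eps\},\qquad
	\tau_{j+1}=\inf\{t\ge\tau_j+\ell:|\Delta_t|>\eps\}.
$$
By right-continuity, $|\Delta_{\tau_j}|\ge\eps$ on $\{\tau_j<\infty\}$. On this
event put
$$
	\zeta_j=\operatorname{sign}(\Delta_{\tau_j})\,
	\big(\xi\circ\theta_{\tau_j}-\pi_{\tau_j}^\nu(g)\big),
$$
and put $\zeta_j=0$ otherwise. Then $\zeta_j$ is
$\FF^Y_{\tau_j+\ell}$-measurable, and given $\FF_{\tau_j}^Y$ it ranges over an
interval of length $2K$. The strong Markov property gives
$\EE^\rho(\xi\circ\theta_{\tau_j}|\FF^Y_{\tau_j})=\pi^\rho_{\tau_j}(g)$ for
$\rho\in\{\mu,\nu\}$. Hence
$$
	\EE^\nu(\zeta_j|\FF_{\tau_j}^Y)=0,\qquad
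	\EE^\mu(\zeta_j|\FF_{\tau_j}^Y)\ge\frac\eps2\,I_{\tau_j<\infty}.
$$
Let $E_k=\{\tau_k<\infty,\ \zeta_1+\cdots+\zeta_k\ge k\eps/4\}$ and
$c=\eps^2/(64K^2)$. The Azuma-Hoeffding inequality, applied under each of the
two measures, yields
$$
	\PP^\nu(E_k)\le e^{-2ck},\qquad
	\PP^\mu(\{\tau_k<\infty\}\setminus E_k)\le e^{-2ck}.
$$

Let $T_k$ be the least integer $n\ge\tau_k+\ell$ with $L_n\le e^{ck}$, or
$T_k=\infty$ if there is none. As $E_k\cap\{T_k=n\}\in\FF_n^Y$, we may apply
\eqref{eq:lr} and sum over $n$. This gives
$\PP^\mu(E_k\cap\{T_k<\infty\})\le e^{ck}\PP^\nu(E_k)$, so that
$\PP^\mu(T_k<\infty)\le2e^{-ck}$. Thus
$J=\sup(\{0\}\cup\{k:T_k<\infty\})$ satisfies
$$
	\PP^\mu(J\ge k)\le\frac{2e^{-ck}}{1-e^{-c}}.
$$

Now fix $n$, and let $k$ be the number of indices $j$ with $\tau_j+\ell\le n$.
If $k>J$, then $T_k=\infty$ and therefore $L_n>e^{ck}$. So in every case
$k\le J+c^{-1}\log^+L_n$. Each $t<n$ with $|\Delta_t|>\eps$ lies in an interval
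$[\tau_j,\tau_j+\ell[$ with $j\le k+1$, and each such interval meets at most
$\ell+1$ unit intervals. Consequently
$$
	N_n\le(\ell+1)(J+1+c^{-1}\log^+L_n).
$$
It remains to take $R=c(J+1)$ and $C=\max\{(\ell+1)/c,\,2e^c/(1-e^{-c})\}$.
\end{proof}

\begin{cor}
\label{cor:count}
Let $\mu,\nu$ be arbitrary.
\begin{enumerate}
\item If $\sup_nL_n<\infty$ $\PP^\mu$-a.s., then \eqref{eq:stab} holds for all
$f\in\OO$.
\item If $\log^+L_n=o(n)$ $\PP^\mu$-a.s., then \eqref{eq:avg} holds for all
$f\in\OO$.
\item For the observations \eqref{eq:white}, if \eqref{eq:avg} holds for the
components of $h$, then $\log L_n=o(n)$ $\PP^\mu$-a.s.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case $N_n$ is bounded for every $\eps$. In the second case
$N_n=o(n)$, and $\int_0^n|\Delta_t|\,dt\le\eps n+2\|f\|N_n$. For the third
claim use \eqref{eq:logL}. As $D_s$ is bounded, the stochastic integral is
a.s.\ $o(t)$, and the hypothesis makes the other term $o(t)$.
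\end{proof}

The first statement contains \cite[theorem 4.4]{vH09a} and the compact case of
\cite{vH09b}, because $L_n$ has a finite limit when the observation laws are
absolutely continuous. Theorem \ref{thm:count} says more even then. For
example, if $\mu\le a\nu$, the total number of exceptional intervals has an
exponential tail whose constants depend on $\mu,\nu$ only through $a$.

\begin{rem}
The bound has the right order at every rate of growth. Let $\SSS$ be the space
of $1$-Lipschitz functions $u:[0,\infty[\mbox{}\to[0,1]$, let the signal be the
left shift, and put $h(u)=u(0)$. Given an infinite set $\Lambda$ of nonnegative
integers, let $u$ have a tent of height $1/2$ on $[j,j+1]$ for $j\in\Lambda$
and vanish elsewhere. For $\mu=\delta_0$, $\nu=\delta_u$, $f=h$ and $\eps=1/4$,
we have $N_n=|\Lambda\cap[0,n[|$. By \eqref{eq:logL},
$\log L_n\sim N_n/(24\kappa^2)$ a.s.
\end{rem}

\section{Stabilizability}
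\label{sec:stab}

The likelihood ratio is no easier to compute than the filter. We now replace it
by a condition that involves only the signal and the function $h$.

\subsection{A complete characterization}

\begin{defn}
\label{def:stab}
We write $\mu\prec\nu$ if for every $\eta>0$ there is a probability space, with
measure $\mathsf{P}$, which carries a path $X$ with law $\QQ^\mu$, random paths
$X^1,X^2,\ldots$ and events $G_1,G_2,\ldots$ such that
\begin{enumerate}
\item[(S1)] $\mathsf{P}(G_n\mbox{ occurs for all large }n)\ge1-\eta$;
\item[(S2)] $d_n(X,X^n)\le\eta$ on $G_n$;
\item[(S3)] $\mathsf{P}(G_n\cap\{X^n\in A\})\le e^{\eta n}\,\QQ^\nu(A)$ for all
$A\in\FF_n^X$.
\end{enumerate}
The model is \textit{stabilizable} if $\mu\prec\nu$ for all $\mu,\nu$.
\end{defn}

One should think of $X^n$ as a signal started from $\nu$ and steered during
$[0,n]$. Condition (S2) bounds its tracking error and (S3) the cost of steering
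it. For $A\subset\Omega^X$, define the open, $\FF_n^X$-measurable set
$$
	[A]_{n,\eps}=\{\xx':d_n(\xx,\xx')<\eps\mbox{ for some }\xx\in A\}.
$$

\begin{thm}
\label{thm:main}
For any $\mu,\nu$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu\prec\nu$.
\item[(b)] If $\eps>0$ and the Borel sets $A_n\subset\Omega^X$ satisfy
$\QQ^\nu([A_n]_{n,\eps})\le e^{-\eps n}$ for all large $n$, then
$\QQ^\mu(\limsup_nA_n)=0$.
\item[(c)] For every $\kappa>0$, \eqref{eq:avg} holds for all $f\in\OO$.
\item[(d)] There are arbitrarily small $\kappa>0$ for which \eqref{eq:avg}
holds for the components of $h$.
\end{enumerate}
In particular, for an observable model, $\mu\prec\nu$ if and only if
\eqref{eq:avg} holds for every continuous $f$ at every noise level.
\end{thm}

Condition (b) is absolute continuity at an exponential scale and up to small
tracking errors. By the Borel-Cantelli lemma it holds whenever $\mu\ll\nu$.

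To prove necessity we will draw $X^n$ from the wrong posterior. We must show
that such a sample follows the data, although the data were not generated by
its model. For an integer $m\ge1$, put $\dot Y_s=m(Y_{(j+1)/m}-Y_{j/m})$ for
$s\in[j/m,(j+1)/m[$, and let
$$
	e_n(\xx,Y)=\bigg(\frac1n\int_0^n|h(\xx_s)-\dot Y_s|^2\,ds\bigg)^{1/2}.
$$

\begin{lem}
\label{lem:recon}
For every $\eta>0$ there exist $m$ and $\kappa_0>0$ such that
$$
	\PP^\rho(e_n(X,Y)>\eta)\le e^{-n\eta^2/2}
	\qquad\mbox{for all }\rho,\ n\ge1\mbox{ and }\kappa\le\kappa_0.
$$
\end{lem}

\begin{proof}
Let $\zeta_j=m\int_{j/m}^{(j+1)/m}|h(X_s)-\dot Y_s|^2\,ds$, so that
$mn\,e_n(X,Y)^2=\sum_{j<mn}\zeta_j$. The mean of a function is its best
constant approximation in $L^2$, so
$$
	\zeta_0\le2U+2m^2\kappa^2|B_{1/m}|^2,\qquad
	U=m\int_0^{1/m}|h(X_s)-h(X_0)|^2\,ds.
$$
The variable $U$ is bounded uniformly in $m$. Strong continuity of the Feller
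semigroup gives $\sup_x\EE^x(U)\to0$ as $m\to\infty$, and hence
$\sup_x\EE^x(e^{2U})\to1$. For $4m\kappa^2<1$, independence gives
$$
	\EE^x(e^{\zeta_0})\le\EE^x(e^{2U})\,(1-4m\kappa^2)^{-p/2}.
$$
Choose first $m$ and then $\kappa_0$ so that this is at most $e^{\eta^2/2}$ for
all $x$. By the Markov property,
$\EE^\rho(\exp\sum_{j<mn}\zeta_j)\le e^{mn\eta^2/2}$. Markov's inequality now
bounds the probability in question by $e^{-mn\eta^2/2}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
(a)$\Rightarrow$(b). Let $\eps$ and $A_n$ be as in (b), and apply definition
\ref{def:stab} with $\eta<\eps$. By (S2) and (S3), for large $n$,
$$
	\mathsf{P}(G_n\cap\{X\in A_n\})\le
	\mathsf{P}(G_n\cap\{X^n\in[A_n]_{n,\eps}\})\le e^{(\eta-\eps)n}.
$$
The Borel-Cantelli lemma and (S1) give $\QQ^\mu(\limsup_nA_n)\le\eta$, and
$\eta$ is arbitrarily small.

(b)$\Rightarrow$(c). Fix $\kappa,\delta>0$ and put
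$\Gamma_n=\{L_n>e^{\delta n}\}$, so that $\PP^\nu(\Gamma_n)\le e^{-\delta n}$.
Choose $\eps>0$ with $\eps+\eps^2/\kappa^2<\delta$, and define
$$
	A_n=\{\xx:\WW_\xx(\Gamma_n)>n^{-2}\}.
$$
By \eqref{eq:cm}, every $\xx'\in[A_n]_{n,\eps}$ satisfies
$\WW_{\xx'}(\Gamma_n)\ge n^{-4}e^{-n\eps^2/\kappa^2}$. Integrating with respect
to $\QQ^\nu$, we obtain for large $n$
$$
	\QQ^\nu([A_n]_{n,\eps})\le n^4e^{n\eps^2/\kappa^2}\,\PP^\nu(\Gamma_n)
	\le e^{-\eps n}.
$$
By (b), $\QQ^\mu$-a.e.\ path $\xx$ belongs to only finitely many $A_n$. For
such a path $\sum_n\WW_\xx(\Gamma_n)<\infty$. Hence $\PP^\mu$-a.s.\ only
finitely many $\Gamma_n$ occur. As $\delta$ is arbitrary, $\log^+L_n=o(n)$
a.s., and corollary \ref{cor:count} applies.

(c)$\Rightarrow$(d) holds because the components of $h$ belong to $\OO$.

(d)$\Rightarrow$(a). Let $0<\eta<1$, and take $m,\kappa_0$ from lemma
\ref{lem:recon} applied to $\eta/2$. Fix $\kappa\le\kappa_0$ as in (d). Let
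$(X,Y)$ have law $\PP^\mu$. On an extension of the probability space, draw
$X^n$ from the $\PP^\nu$-conditional law of the signal given $(Y_s)_{s\le n}$.
Then $(X^n,(Y_s)_{s\le n})$ has density $L_n$ with respect to the law of
$(X,(Y_s)_{s\le n})$ under $\PP^\nu$. With $\delta=\eta^2/16$, set
$$
	G_n=\{L_n\le e^{\delta n},\ e_n(X,Y)\le\eta/2,\ e_n(X^n,Y)\le\eta/2\}.
$$
Condition (S2) follows from the triangle inequality, and (S3) from the bound on
$L_n$. To check (S1), note that corollary \ref{cor:count} gives
$L_n\le e^{\delta n}$ for all large $n$ a.s. Lemma \ref{lem:recon} gives
$\mathsf{P}(e_n(X,Y)>\eta/2)\le e^{-2\delta n}$, and also
$$
	\mathsf{P}(L_n\le e^{\delta n},\ e_n(X^n,Y)>\eta/2)\le
	e^{\delta n}\,\PP^\nu(e_n(X,Y)>\eta/2)\le e^{-\delta n}.
$$
Both bounds are summable, so a.s.\ $G_n$ occurs for all large $n$.
\end{proof}

\begin{rem}
The proof of (a)$\Rightarrow$(c) uses the form of the observations only through
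\eqref{eq:cm}. It therefore applies also to counting observations with strictly
positive intensities $h^i$. For these, \eqref{eq:cm} holds with $\kappa^2$
replaced by $\min_{i,x}h^i(x)$.
\end{rem}

\begin{rem}
\label{rem:rate}
The cost of tracking also bounds the number of disagreements. Suppose that
$n\,d_n(X,X^n)^2\le\psi(n)$ on $G_n$, that (S3) holds with $e^{\psi(n)}$ in
place of $e^{\eta n}$, and that a.s.\ $G_n$ occurs for all large $n$. Generate
$Y$ from $X$ using independent noise. By \eqref{eq:cm} and the Cauchy-Schwarz
inequality,
$$
	\mathsf{P}(G_n\cap\{Y\in\Gamma\})\le
	e^{(1+\kappa^{-2})\psi(n)/2}\,\PP^\nu(\Gamma)^{1/2}.
$$
For $\Gamma=\{\log L_n>(1+\kappa^{-2})\psi(n)+4\log n\}$ this is at most
$n^{-2}$. Theorem \ref{thm:count} then gives $N_n=O(\psi(n)+\log n)$ a.s.\ for
all $f\in\OO$ and $\eps>0$.
\end{rem}

\subsection{Controlled diffusions}

For diffusions, the cost in (S3) is bounded by the energy of a control. Let
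$V_0,\ldots,V_q$ be smooth vector fields on a compact manifold $\SSS$, and
consider the signal and its controlled version
\begin{align*}
	dX_t&=V_0(X_t)\,dt+\textstyle\sum_{i=1}^qV_i(X_t)\circ dW_t^i,\\
	dX_t'&=V_0(X_t')\,dt+\textstyle\sum_{i=1}^qV_i(X_t')\circ(dW_t^i+u_t^i\,dt).
\end{align*}
Here $u$ is progressively measurable and locally square integrable. No
ellipticity or bracket condition is imposed.

\begin{prop}
\label{prop:control}
Suppose that for every $\eta>0$ we can choose $u$ and a coupling of
$X_0\sim\mu$ with some $X_0'\sim\nu'\ll\nu$ so that, with probability at least
$1-\eta$,
$$
	\limsup_{T\to\infty}\frac1T\int_0^T
	\big(|h(X_t)-h(X_t')|^2+|u_t|^2\big)\,dt\le\eta.
$$
Then $\mu\prec\nu$.
\end{prop}

\begin{proof}
Put
$$
	H_n=\frac{d\nu'}{d\nu}(X_0')\,
	\exp\bigg(\int_0^nu_t\cdot dW_t+\frac12\int_0^n|u_t|^2\,dt\bigg).
$$
Stop the control when its energy reaches $k$, apply Girsanov's theorem, and let
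$k\to\infty$. This gives $\mathsf{E}(H_n^{-1}I_{X'\in A})\le\QQ^\nu(A)$ for
$A\in\FF_n^X$. So (S3) holds with $X^n=X'$ and
$G_n=\{H_n\le e^{\eta n},\ d_n(X,X')^2\le2\eta\}$. On the event in the
hypothesis the stochastic integral is a.s.\ $o(n)$, so $G_n$ occurs for all
large $n$. For $\eta<1$ we have thus verified definition \ref{def:stab} with
$\sqrt{2\eta}$ in place of $\eta$.
\end{proof}

\section{Detectability and strong stability}
\label{sec:strong}

\subsection{Detectability}

As in the linear theory, observability is more than we need.

\begin{defn}
The model is \textit{detectable} if, whenever $\mu\backsim\nu$, there is a time
$t$ at which $\mu P_t$ and $\nu P_t$ are not mutually singular.
\end{defn}

Observable models are detectable. So are models in which $\mu\backsim\nu$
implies $\|\mu P_t-\nu P_t\|\to0$, which is the definition used for finite
state spaces in \cite{vH09a}. Note that two laws which are not mutually
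singular remain so at all later times.

\begin{thm}
\label{thm:det}
Suppose that the model is detectable. Then $\mu\prec\nu$ if and only if
\eqref{eq:avg} holds for all $f\in\mathcal{C}(\SSS)$ and all $\kappa>0$.
\end{thm}

The proof is an invariance argument in the manner of LaSalle. For an argument
of this kind with a finite state space and equivalent initial measures, see
\cite{Meh26}. We use that $\Xi_t=(\pi_t^\mu,\pi_t^\nu)$ is, under $\PP^\mu$, a
Feller-Markov process in the compact space $\mathcal{P}(\SSS)^2$ of pairs of
probability measures \cite[lemma 7.12]{vH09a}. Its semigroup is
$$
	\Pi_tF(\mu,\nu)=\int F(\pi_t^\mu,\pi_t^\nu)\,\sigma_t^\mu(1)\,d\WW.
$$
(The Feller property can be read off from
$\int Z_t(\xx,\cdot)Z_t(\xx',\cdot)\,d\WW=
\exp(\kappa^{-2}\int_0^th(\xx_s)\cdot h(\xx_s')\,ds)$, which shows that
$\mu\mapsto\sigma_t^\mu(f)$ is continuous into $L^2(\WW)$.)

\begin{lem}
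\label{lem:diag}
Suppose that the model is detectable. Let $M$ be a probability measure on
$\mathcal{P}(\SSS)^2$ such that $M\Pi_1=M$ and $\alpha\backsim\beta$ for
$M$-a.e.\ $(\alpha,\beta)$. Then $\alpha=\beta$ for $M$-a.e.\ $(\alpha,\beta)$.
\end{lem}

\begin{proof}
Let $F(\alpha,\beta)=\|\alpha-\beta\|$, which is lower semicontinuous and hence
Borel. Suppose that $\alpha\backsim\beta$ and $\alpha\ne\beta$. Write
$\alpha-\beta=a(\rho_+-\rho_-)$, where $\rho_\pm$ are mutually singular
probability measures and $2a=F(\alpha,\beta)$. Then $\rho_+\backsim\rho_-$, and
$\sigma_n^\alpha(1)=\sigma_n^\beta(1)$ $\WW$-a.s. Therefore
$$
	\Pi_nF(\alpha,\beta)=\int\|\sigma_n^\alpha-\sigma_n^\beta\|\,d\WW
	=a\int\|\sigma_n^{\rho_+}-\sigma_n^{\rho_-}\|\,d\WW\le2a.
$$
Equality requires $\sigma_n^{\rho_+}\perp\sigma_n^{\rho_-}$ a.s., that is,
$\rho_+P_n\perp\rho_-P_n$. By detectability, the inequality is thus strict for
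some integer $n$. On the diagonal, $\Pi_nF=F=0$. So $\Pi_nF\le F$ $M$-a.e., and
invariance forces equality $M$-a.e.\ for every $n$. Hence $M$ is carried by the
diagonal.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:det}]
Necessity is contained in theorem \ref{thm:main}. Suppose that $\mu\prec\nu$,
fix $\kappa$, and let $M_T=\frac1T\int_0^T\delta_{\Xi_t}\,dt$.

We first apply Breiman's argument \cite{Bre60}. For continuous $F$ and
$s\in[0,1[$, the variables $F(\Xi_{s+j+1})-\Pi_1F(\Xi_{s+j})$, $j\ge0$, are
bounded martingale differences, so their averages tend to zero a.s. Integrating
over $s$ gives $M_T(F-\Pi_1F)\to0$ a.s. Letting $F$ range over a countable dense
set, we find that a.s.\ every weak limit point $M$ of $M_T$ satisfies
$M\Pi_1=M$.

Next, apply theorem \ref{thm:main} to a countable dense subset of $\OO$. Almost
surely, every limit point is carried by pairs $(\alpha,\beta)$ that agree on
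$\OO$, and such pairs satisfy $\alpha\backsim\beta$ by proposition
\ref{prop:dense}. By lemma \ref{lem:diag}, every limit point is carried by the
diagonal. As $\mathcal{P}(\SSS)^2$ is compact, \eqref{eq:avg} follows for all
continuous $f$.
\end{proof}

\subsection{Strong stability}

Adapting the terminology of \cite{vH09a}, we call the filter \textit{strong
stable on average} if the limit in \eqref{eq:avg} holds $\PP^\gamma$-a.s.\ for
all $\mu,\nu,\gamma$ and all $f\in\mathcal{C}(\SSS)$.

\begin{thm}
\label{thm:strong}
For a detectable model the following are equivalent.
\begin{enumerate}
\item The model is stabilizable.
\item $\delta_x\prec\delta_{x'}$ for all $x,x'\in\SSS$.
\item The filter is strong stable on average for every $\kappa>0$.
\end{enumerate}
In this case, for every $\kappa>0$ and $f\in\mathcal{C}(\SSS)$,
$$
	\sup_{\mu,\nu}\frac1T\int_0^T\EE^\mu|\pi_t^\mu(f)-\pi_t^\nu(f)|\,dt
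	\xrightarrow{T\to\infty}0.
$$
\end{thm}

\begin{proof}
The equivalence of (1) and (3) follows from theorem \ref{thm:det}, on comparing
both $\pi_t^\mu$ and $\pi_t^\nu$ with $\pi_t^\gamma$. Clearly (1) implies (2).

Assume (2), and let $\nu,\eps,A_n$ be as in theorem \ref{thm:main}(b). The sum
$\sum_ne^{\eps n/2}\QQ^{x'}([A_n]_{n,\eps})$ is $\nu$-integrable in $x'$, so it
is finite for some $x'$. Applying (b) to $\delta_x\prec\delta_{x'}$ with
$\eps/2$ gives $\QQ^x(\limsup_nA_n)=0$ for every $x$. Integrating over $x$
proves (b) for all $\mu$, and hence (1).

For the last claim let $F(\alpha,\beta)=|\alpha(f)-\beta(f)|$. By (3) and
bounded convergence, $\frac1T\int_0^T\Pi_tF\,dt\to0$ pointwise. Hence $M(F)=0$
for every $M$ that is invariant under the semigroup. For any $T_k\to\infty$ and
$\mu_k,\nu_k$, all limit points of
$T_k^{-1}\int_0^{T_k}\delta_{(\mu_k,\nu_k)}\Pi_t\,dt$ are invariant by the
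Feller property. The convergence is therefore uniform.
\end{proof}

\subsection{Nonexpansive signals}

Call the signal \textit{nonexpansive} if there is a jointly measurable family
of random maps $\varphi_t:\SSS\to\SSS$ such that $t\mapsto\varphi_t(x)$ has law
$\QQ^x$ for each $x$, and $d(\varphi_t(x),\varphi_t(x'))\le d(x,x')$ for all
$t,x,x'$. Examples are finite state chains with the discrete metric, L\'evy
processes on compact groups, and isometric flows. For such signals the
conditions become topological, and a single noise level suffices for necessity.

\begin{thm}
\label{thm:nonexp}
Suppose that the signal is nonexpansive and the model is detectable. Fix
$\kappa>0$.
\begin{enumerate}
\item If $\supp\mu\subset\supp\nu$, then \eqref{eq:avg} holds for all
$f\in\mathcal{C}(\SSS)$.
\item The filter is strong stable on average if and only if
\begin{equation}
\label{eq:prox}
	\inf_{t\ge0}\operatorname{dist}(\supp\delta_xP_t,\supp\delta_{x'}P_t)=0
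	\qquad\mbox{for all }x,x'\in\SSS.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Given $\eta>0$, choose $r>0$ so that $d(x,x')<r$ implies
$|h(x)-h(x')|\le\eta/2$.

(1) Let $B(x,r)$ be the open ball. By compactness,
$c=\inf_{x\in\supp\nu}\nu(B(x,r))>0$. Given $X_0\sim\mu$, draw $X_0'$ from
$\nu$ conditioned on $B(X_0,r)$. Move both points by the same independent copy
of $\varphi$. Then $d_n(X,X')\le\eta$, and the law of $X'$ is at most
$c^{-1}\QQ^\nu$. So definition \ref{def:stab} holds with $X^n=X'$, where $G_n$
is the sure event if $e^{\eta n}\ge c^{-1}$ and is empty otherwise. Now apply
theorem \ref{thm:det}.

(2) Assume \eqref{eq:prox}. The probability that independent signals started
from $x,x'$ are at distance less than $r$ at time $t$ is lower semicontinuous
in $(x,x')$. For each pair it is positive for some $t$. By compactness, there
are $b>0$ and finitely many times $t_i<s$ such that for each pair it is at
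least $b$ at one of the $t_i$. By the Markov property, independent signals
started from $\mu$ and $\nu$ are therefore a.s.\ at distance less than $r$ at
one of the times $js+t_i$, $j\ge0$. From the first such time onwards, move both
by the same fresh copy of $\varphi$. The resulting paths $X,X'$ have laws
$\QQ^\mu,\QQ^\nu$, and $\limsup_nd_n(X,X')\le\eta/2$. Taking $X^n=X'$ and
$G_n=\{d_n(X,X')\le\eta\}$, we find that the model is stabilizable, and theorem
\ref{thm:strong} applies.

Conversely, suppose that the infimum in \eqref{eq:prox} is $a>0$ for some
$x,x'$. For each $t$ the filters $\pi_t^x,\pi_t^{x'}$ are a.s.\ carried by the
two supports, so they differ by at least $a$ on a $1$-Lipschitz function. By
the Arzel\`a-Ascoli theorem there are finitely many continuous $f_i$,
independent of $t$, such that
$\max_i|\pi_t^x(f_i)-\pi_t^{x'}(f_i)|\ge a/2$ a.s. By Fubini's theorem,
\eqref{eq:avg} fails for one of them.
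\end{proof}

For a finite state space, \eqref{eq:prox} says that there is only one ergodic
class, which is the criterion of \cite[theorem 7.2]{vH09a}. For a different
example, let $X_t=X_0+(1,\sqrt2)W_t$ on the torus $\mathbb{R}^2/\mathbb{Z}^2$,
where $W$ is a scalar Wiener process, and let $h$ be one-to-one. Transition
probabilities from different leaves are mutually singular at all times, so
neither \cite[section 7.3]{vH09a} nor \cite{vH09c} applies. But their supports
are the whole torus, so the filter is strong stable on average.

\begin{rem}
In part (1), suppose also that $h$ is Lipschitz and that $\nu(B(x,r))\ge cr^a$
for $x\in\supp\nu$ and $r\le1$. Construct $X^n$ with $r=n^{-1/2}$. Remark
\ref{rem:rate} then gives $N_n=O(\log n)$ a.s.\ for all $f\in\OO$ and $\eps>0$.
\end{rem}

\section{Exceptional times cannot be removed}
\label{sec:counter}

Suppose that $X\sim\QQ^\mu$ can be coupled with a path $X'$ whose law is
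absolutely continuous with respect to $\QQ^\nu$, in such a way that
$\int_0^\infty|h(X_t)-h(X_t')|^2\,dt<\infty$ a.s. By the Cameron-Martin theorem
the observation laws are then absolutely continuous, and \eqref{eq:stab} holds
for $f\in\OO$. We now show that no divergence of this integral can be
tolerated, even if the signal is asymptotically stable.

\begin{thm}
\label{thm:counter}
Let $\psi:[0,\infty[\mbox{}\to[0,\infty[$ be nondecreasing and unbounded. There
is a Feller signal on a circle $\SSS$ with an absorbing point $o$, and a
continuous one-to-one function $h:\SSS\to\mathbb{R}^3$, with the following
properties for $\kappa=1$.
\begin{enumerate}
\item $X_t\to o$ a.s.\ from every initial state, and
$\sup_x\PP^x(X_t\notin U)\to0$ for every neighborhood $U$ of $o$.
\item From every initial state, a.s.\
$\int_0^T|h(X_t)-h(o)|^2\,dt\le5+\psi(T)$ for all $T$.
\item There exist $\nu$ with $o\in\supp\nu$, $f\in\mathcal{C}(\SSS)$, and
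$t_k\to\infty$ such that
$$
	\PP^o\big(|\pi_{t_k}^o(f)-\pi_{t_k}^\nu(f)|\ge1/500\big)\ge2/3
	\qquad\mbox{for all }k\ge2.
$$
\end{enumerate}
In particular, the model is observable and stabilizable, but \eqref{eq:stab}
fails even in probability.
\end{thm}

The wrong filter will believe that the signal is about to make an excursion
from $o$. Most excursions are aborted, but an aborted excursion leaves a faint
and long-lasting trace in the observations. Seeing no trace, the filter
concludes that the excursion is going ahead.

\subsection{The model}

Choose $c_1\ge4$ and $c_{j+1}\ge12c_j$ so large that
\begin{equation}
\label{eq:cj}
	64j^2\min(1,T/c_j)\le2^{-j}(1+\psi(T))\qquad\mbox{for all }T\ge0,\ j\ge1.
\end{equation}
For this it suffices that $c_j\ge64j^22^jT_j$, where $\psi(T_j)\ge64j^22^j$.
Let $b\ge0$ be continuous and supported in $[0,1]$, with $\int b=\log2$, and
put $r(x)=\sum_jb(-x-c_j)$.

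Let $\SSS=\mathbb{R}\cup\{\infty\}$ and $o=\infty$. On $\mathbb{R}$ the signal
moves to the right at unit speed, and jumps from $x$ to $-x$ at rate $r(x)$.
Thus it jumps at most once. On crossing the $j$th \textit{gate}
$[-c_j-1,-c_j]$, it jumps with probability $1/2$. If it starts from $-a$ and
jumps from $-c$, then
\begin{equation}
\label{eq:pos}
	X_s=s-a\quad\mbox{before the jump},\qquad
	X_s=s-a+2c\quad\mbox{after the jump}.
\end{equation}
As $r$ is bounded and continuous, $P_tf$ is continuous on $\mathbb{R}$ for
$f\in\mathcal{C}(\SSS)$. It is continuous at $o$ because $|X_t|\ge|X_0|-t$.
Hence the signal is Feller.

Put $a_j=(32j^2/c_j)^{1/2}$, so that $a_j\to0$. Let $h_1$ equal $a_j$ on
$[c_j,2c_j+2]$, decrease linearly to zero on the two adjacent unit intervals,
and vanish elsewhere. Let
$$
	h_2(x)=\frac1{1+x^2},\qquad h_3(x)=\frac{x}{1+x^2},\qquad h(o)=0.
$$
Then $h$ is continuous and one-to-one, and $h_2^2+h_3^2=1/(1+x^2)$.

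\subsection{Proof of theorem \ref{thm:counter}}

(1) We have $X_t\ge X_0+t$, so $X_t\to o$. If $t>2K$ and $|X_t|\le K$, then the
signal must have crossed $[K-t,-K]$ without jumping. Whatever the initial
state, this has probability at most $\exp(-\int_{K-t}^{-K}r)$, which tends to
zero.

(2) The signal visits each real point at most once, and at unit speed. By
\eqref{eq:cj},
$$
	\int_0^T|h(X_t)|^2\,dt\le\int_{\mathbb{R}}\frac{dx}{1+x^2}
	+\sum_ja_j^2\min(T,2c_j)\le5+\psi(T).
$$

(3) Put $t_k=3c_k$, $f=h_2$, and $\nu=w\sum_{i\ge1}2^{-i^2}\delta_{-t_i}$,
where $w$ normalizes the sum. Under $\PP^o$ the observations have law $\WW$,
and $\pi_t^o(f)=0$. Fix $k\ge2$ and write $t=t_k$. Let $H$ be the event that
the signal starts from $-t$ and never jumps. On $H$ it crosses exactly $k$
gates and $X_t=0$, so
$$
	q:=\QQ^\nu(H)=w\,2^{-k^2-k}.
$$

For a time interval $I$ and $a>0$, let $E(I,a)$ be the event that the increment
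of the first coordinate of $Y$ over $I$ is at most $a|I|/2$. The Gaussian tail
bound gives
$$
	\WW(E(I,a)^c)\le e^{-a^2|I|/8},\qquad
	\WW_\xx(E(I,a))\le e^{-a^2|I|/8}\quad\mbox{if }h_1(\xx_s)\ge a
	\mbox{ on }I.
$$
Define $I_0=[5c_k/4,7c_k/4]$, $I_j=[t-c_j,t]$, and
$$
	E=E(I_0,a_k)\cap\bigcap_{j=1}^kE(I_j,a_j).
$$
The exponent $a^2|I|/8$ equals $2k^2$ for $I_0$ and $4j^2$ for $I_j$. Hence
$\WW(E^c)<1/50$.

We claim that $\PP^\nu(E\cap H^c)\le q$. There are three contributions.
\begin{itemize}
\item The signal starts from $-t_i$ with $i>k$. This has probability at most
$2w\,2^{-(k+1)^2}\le q/4$.
\item It starts from $-t_i$ with $i<k$. Then $t_i\le c_k/4$, and \eqref{eq:pos}
gives $X_s\in[s-t_i,s+t_i]\subset[c_k,2c_k]$ for $s\in I_0$. The contribution
is at most $we^{-2k^2}\le q(4/e^2)^{k^2}\le q/4$.
\item It starts from $-t$ and jumps in gate $j\le k$. This has probability
$2^{j-1}q$. The jump occurs by time $t-c_j$, and \eqref{eq:pos} gives
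$X_s\in[c_j,2c_j+2]$ for $s\in I_j$. The contribution is at most
$q\sum_j2^{j-1}e^{-4j^2}\le q/4$.
\end{itemize}
This proves the claim.

Let $S(A)=\int_AZ_t(\xx,Y)\,\QQ^\nu(d\xx)$. Then
$\int_ES(H^c)\,d\WW=\PP^\nu(E\cap H^c)\le q$, so
$$
	\WW(E\cap\{S(H^c)>8q\})\le1/8.
$$
On the other hand, under $\WW$ the variable $\log(S(H)/q)$ is Gaussian with
mean $-v/2$ and variance $v=\int_{-t}^0|h(x)|^2\,dx\le2$. Therefore
$$
	\WW(S(H)<e^{-4}q)\le e^{-9/4}<1/8.
$$
As $f\ge0$ and $f(0)=1$, we conclude that with probability at least
$1-\frac1{50}-\frac18-\frac18>\frac23$,
$$
	\pi_t^\nu(f)\ge\frac{S(H)}{S(H)+S(H^c)}\ge\frac{e^{-4}}{e^{-4}+8}
	\ge\frac1{500}.
$$

Finally, the model is observable because $h$ is one-to-one. It is stabilizable
because $d_n(X,X')\to0$ a.s.\ for any two copies of the signal. \qed

\section{The non-compact case}
\label{sec:noncompact}

Compactness enters theorem \ref{thm:count} only through proposition
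\ref{prop:dense}. For a Feller model with a locally compact Polish state space,
the theorem therefore holds for every $f$ that is a uniform limit of bounded
continuous functions $x\mapsto\EE^x(\xi)$, with $\xi$ as in that proposition.
Likewise, the proof that $\mu\prec\nu$ implies $\log^+L_n=o(n)$ uses neither
compactness nor boundedness of $h$. Thus $\mu\prec\nu$ implies \eqref{eq:avg}
for all such $f$. This allows us to compare our definition with the classical
one.

\begin{prop}
Consider the model \eqref{eq:linear} with $(A,C)$ observable. It is
stabilizable in the sense of definition \ref{def:stab} if and only if
$(A,\Sigma)$ is stabilizable in the sense of linear systems theory.
\end{prop}

\begin{proof}
Suppose that all eigenvalues of $A+\Sigma K$ have negative real parts. The
control $u=K(X'-X)$ makes $X'-X$ decay exponentially. The proof of proposition
\ref{prop:control} then gives $\mu\prec\nu$ for all $\mu,\nu$.

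Conversely, suppose that the model is stabilizable. For any times $t_j$ and
vectors $a_j$ we have
$$
	\EE^x\big(e^{i\sum_ja_j\cdot Y_{t_j}}\big)=c\,e^{iv\cdot x},\qquad
	v=\sum_j\bigg(\int_0^{t_j}Ce^{As}\,ds\bigg)^*a_j,
$$
with a constant $c>0$. By observability every $v$ arises in this way. So
\eqref{eq:avg} holds for all $\mu,\nu$ and all $f_v(x)=e^{iv\cdot x}$.

If $(A,\Sigma)$ were not stabilizable, there would be a complex vector $w\ne0$
with $w^*\Sigma=0$, $w^*A=\lambda w^*$ and $\operatorname{Re}\lambda\ge0$. Then
$w^*X_t=e^{\lambda t}w^*X_0$. Choose $x,x'$ with $w^*(x-x')\ne0$, and put
$b_t=e^{\lambda t}w^*(x-x')$. For $z\in\mathbb{C}$ and
$v=\operatorname{Re}(zw)$ we obtain
$$
	|\pi_t^x(f_v)-\pi_t^{x'}(f_v)|^2=
	2-2\cos\operatorname{Re}(\bar zb_t).
$$
Integrate over $z$ with respect to the standard Gaussian measure on
$\mathbb{R}^2$. The result is $2-2e^{-|b_t|^2/2}$, which is bounded away from
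zero because $|b_t|\ge|b_0|>0$. By bounded convergence, this contradicts the
validity of \eqref{eq:avg} for every $z$.
\end{proof}

\end{document}
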